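# Foresight Is Bliss: A Median Voter Theorem for Sequential and Iterative Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

Myopic strategic voting changes an election only when it is nearly tied, so its known welfare benefits vanish per agent as the electorate grows. Farsighted agents who vote in turn can overturn lopsided elections, but the theory of such games consists mainly of worst-case paradoxes. We prove a general positive theorem for them. If preferences are single-peaked and agents cast their final ballots in a random order, then the subgame-perfect winner is the median alternative with high probability, provided it beats each rival by $\omega(\sqrt n)$ votes. This holds for any fixed number of alternatives, any number of revisions, and every majoritarian rule, including plurality, Borda, approval, STV, and all Condorcet methods. Strategic behavior can therefore raise welfare by $\Theta(n)$, and it attains the exact optimum when costs are distances from agents' peaks. We also determine exactly which scoring rules obey the theorem, and show that neither the random order nor the restriction on preferences can be dropped.

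## 1 Introduction

Many groups vote in public. Legislators answer a roll call, committee members speak in turn, and users of an online poll revise their answers until it closes. Each participant sees the ballots cast so far and may anticipate those to come.

Such agents have reason to misreport, since no reasonable rule over three or more alternatives is strategyproof [Gibbard, 1973; Satterthwaite, 1975]. Truthful voting has defects of its own. Even when the alternatives lie on a left–right axis, so that the median beats every rival head-to-head [Black, 1948], plurality may elect an alternative that loses to all the others. We therefore ask:

> *Can strategic agents repair the mistakes of the voting rule they are given?*

Kavner and Xia [2021] gave evidence that they can. In the myopic iterative plurality model of Meir et al. [2010], they proved that manipulation raises expected total welfare by $\Omega(1)$ under impartial culture. However, myopic agents move only when a single ballot is decisive. For three alternatives and any full-support i.i.d. distribution, the expected effect on the total welfare of $n$ agents is $O(\sqrt n)$, and it is exponentially small when there is a clear plurality favorite [Kavner and Xia, 2024]. Under most other rules, myopic dynamics need not even converge [Lev and Rosenschein, 2012; Koolyk et al., 2017].

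Farsighted agents face neither limitation, because backward induction gives a unique winner under every rule. Yet that winner can be very poor [Desmedt and Elkind, 2010; Xia and Conitzer, 2010; Dean et al., 2018]. To our knowledge, no earlier result identifies it in typical large elections in which no alternative has a majority of first places, even for plurality with three alternatives.

### 1.1 Our Contributions

We study the complete-information voting game of Xia and Conitzer [2010], extended so that agents may revise their ballots finitely many times.

Our first result (Theorem 1) is negative. Under a worst-case order, strategic plurality voting can lose $\Theta(n)$ welfare. This happens on a single-peaked profile where truthful voting elects the median.

Our main result (Theorem 2) shows that such orders are rare. Take any single-peaked profile whose median beats each rival by a constant fraction of the electorate. For all but an exponentially small fraction of orders, **every majoritarian rule elects the median in equilibrium**. A rule is majoritarian if, informally, a bare majority can elect whatever it wants by answering the other ballots. We do not assume that the rule is anonymous, neutral or monotone. Corollary 1 gives the consequences for welfare.

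We then examine the theorem's scope. A scoring rule $(s_1,\dots,s_m)$ obeys it if and only if
$$\sum_{i=1}^{k}(s_i+s_{m+1-i})\le k\,(s_1+s_m)\qquad\text{for } k=1,\dots,m-1 \tag{1}$$
(Theorem 3). The conclusion extends to profiles that can be solved by repeatedly removing a majority's least favorite (Theorem 4). It does not extend to all profiles with a Condorcet winner (Theorem 5).

**Techniques.** We never compute equilibrium strategies. Supposing that the median loses, we walk down the game tree and *capture* certain agents, casting their ballots for the median while staying in subgames that the median loses. Capturing a clear majority gives a contradiction (Lemma 1). The difficulty is that a capture can change the winner of the subgame, in a way that depends on the agents still to come. We control this with one integer *height* per alternative, computed backward from the last agent and independent of the rule. Single-peakedness makes a weighted sum of heights drift downward on every upper level set (Lemma 2). A supermartingale then shows that all heights fall linearly (Lemma 3).

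### 1.2 Related Work and Discussions

**Sequential voting.** Desmedt and Elkind [2010] considered whether sequential plurality is Condorcet-consistent and gave a counterexample in a model with costly voting. Dean et al. [2018] gave further paradoxes, and Elkind [2026] proved PSPACE-completeness for a variant with restricted ballots.

The closest work is that of Xia and Conitzer [2010]. Their paradoxes rest on a lemma that excludes a winner when a large enough coalition prefers some other alternative and its members' upper contour sets are nested along the voting order. The idea of letting a coalition deviate one member at a time comes from there. Our heights replace the nesting condition, which a random order does not provide.

**Other routes to the Condorcet winner.** A designer who knows the axis can use a strategyproof median rule [Moulin, 1980]. One who can stage several ballots can use binary agendas [McKelvey and Niemi, 1978; Kleiner and Moldovanu, 2017] or one-at-a-time elimination [Bag et al., 2009]. These results depend on choosing the right procedure. Ours takes the rule as given, counts the ballots once, and does not require the rule to know the axis.

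Two further ideas are borrowed. Our weights follow Coombs' elimination order, which is known to find the median [Grofman and Feld, 2004]. Our definition of a majoritarian rule is an online form of $\beta$-effectivity [Moulin and Peleg, 1982].

**Implications of our main results.** Kavner and Xia [2021] proposed studying other dynamics, other distributions, and comparisons with the optimal alternative. Our results address all three for farsighted agents with single-peaked preferences. In this setting the familiar differences between plurality, Borda and STV disappear in equilibrium.

## 2 Preliminaries

**Basic setting.** There are $m\ge3$ alternatives $\mathcal A=\{1,\dots,m\}$ and $n$ agents, whose strict rankings form a profile $P=(R_1,\dots,R_n)$. The *margin* of a set $E$ of rankings is
$$\mu(E)=\tfrac2n\,|\{j:R_j\in E\}|-1 .$$
We write $\mu(x,y)$ for the margin of the rankings with $x\succ y$, and say that $x$ *beats* $y$ if $\mu(x,y)>0$. A *Condorcet winner* beats every other alternative. For $\varepsilon>0$, a nonempty set $T\subsetneq\mathcal A$ is *$\varepsilon$-dominant* if $\mu(x,y)\ge\varepsilon$ for all $x\in T$ and $y\notin T$.

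**Single-peaked preferences.** A profile is *single-peaked* on the axis $1<\dots<m$ if no agent ranks the middle one of three alternatives below both others. Thus, for every agent,
$$\text{if $y$ lies strictly between $x$ and $z$, and } z\succ x,\text{ then } y\succ x. \tag{SP}$$
A Condorcet winner of such a profile is the median of the agents' top choices, or *peaks*.

In any set $J$ of two or more alternatives, each agent's least favorite is $\min J$ or $\max J$. One of these is therefore last in $J$ for at least half of the agents, and it beats no member of $J$. Repeatedly removing such an alternative gives a *Coombs order*. If $x$ beats $y$, then $y$ is removed before $x$.

**Voting games.** A *rule* is a function $r:\mathcal B^n\to\mathcal A$, where $\mathcal B$ is a finite set of ballots. A *schedule* $\phi$ is a finite sequence of agents in which everyone appears. On her turn, an agent sees the history and submits a ballot, replacing any earlier one. The rule is applied to the final ballots. The profile and the schedule are common knowledge.

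The *closing order* of $\phi$ lists the agents by their last turns. Sequential voting is the case of one turn each. The closing order is uniformly random whenever the distribution of $\phi$ treats the agents symmetrically, as when one pass in random order is followed by revisions by randomly drawn agents.

The *value* of a leaf of the game tree is its winner. The value of any other node is the mover's favorite among the values of its children. Since preferences are strict, every subgame-perfect equilibrium elects the value of the root, denoted $\mathrm{EW}(r,P,\phi)$. We use the following property.

> **(V)** At each node some move preserves the value, and no move leads to a value that the mover strictly prefers.

**Majoritarian rules.** Consider an auxiliary *filling game*, in which the $n$ ballots are filled in publicly, in a given order of the agents. At step $t$ an opponent has two options. He may declare the ballot *free* ($\sigma_t=1$) and fill it in himself. Or he may declare it *captured* ($\sigma_t=-1$), and then we fill it in. Our *lead* and our worst *closing deficit* are
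$$\Lambda=-\sum_{t=1}^n\sigma_t,\qquad \Delta=\max_{0\le t\le n}\ \sum_{i>t}\sigma_i\ \ge 0 .$$

**Definition 1 (Majoritarian rule).** Let $K\ge0$. A rule is *$K$-majoritarian* if, for every alternative $a$ and every order of the agents, we have a strategy in the filling game that elects $a$ whenever $\Lambda>K(1+\Delta)$.

A rule is $0$-majoritarian if each alternative has a ballot that elects it when cast by more than half of the agents. This covers plurality, plurality with runoff, STV, Bucklin, approval, range voting and every Condorcet-consistent rule.

Borda is $(m-2)$-majoritarian. Use each captured ballot to reverse an unanswered free ballot if there is one, and otherwise rank $a$ first. The number of unanswered ballots obeys $y_t=\max(y_{t-1}+\sigma_t,0)$, so it ends at $\Delta$. Hence $\Lambda+\Delta$ captured ballots answer nothing. Reversed pairs cancel, so $a$ leads each rival by at least $\Lambda+\Delta-(m-1)\Delta$.

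**Social welfare.** As in Kavner and Xia [2021], a *utility vector* $\vec u$ has $u_1\ge\dots\ge u_m\ge0$ and $u_1>u_m$. An agent gets $u_i$ from her $i$-th choice, and $\mathrm{SW}(a)$ is the total utility of $a$. We write $r(P)$ for the truthful winner. Adapting Brânzei et al. [2013], we define the *loss* from strategic behavior as
$$\mathrm D^+(P,\phi)=\mathrm{SW}(r(P))-\mathrm{SW}(\mathrm{EW}(r,P,\phi)).$$

**Example 1.** Let $n=20k$ with $k\ge3$. Suppose $8k$ agents have ranking $[1\succ2\succ3]$, $5k$ have $[2\succ3\succ1]$, and $7k$ have $[3\succ2\succ1]$. The profile is single-peaked and $\{2\}$ is $0.2$-dominant. Truthful plurality elects $1$, which both other alternatives beat. No single ballot can change this, so myopic agents never move. Theorem 2 will show that farsighted agents elect $2$ for almost every closing order when $k$ is large. With $\vec u=(2,1,0)$, welfare rises from $16k$ to $25k$. $\square$

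## 3 Worst-Case Orders

Single-peakedness alone does not protect the median.

**Theorem 1.** *Let $m=3$ and $n=17k$, and let $r$ be plurality with any tie-breaking. There are a single-peaked profile $P$, whose truthful winner is its Condorcet winner, and a schedule $\phi$ such that for every utility vector*
$$\mathrm D^+(P,\phi)=\tfrac{3n}{17}\,(u_1+u_2-2u_3)=\Theta(n).$$

*Proof.* Each agent votes once. First come $4k$ agents with ranking $[1\succ2\succ3]$, then $7k$ with $[2\succ1\succ3]$, and then $6k$ with $[3\succ2\succ1]$. Alternative $2$ is both the truthful winner and the Condorcet winner. By backward induction, a block of consecutive agents with the same ranking acts as one player.

Suppose the first block gives $2k$ votes each to $1$ and $3$, and the second block gives $x$ votes to $1$.

- If $x<6k$, then $1$ and $2$ each have fewer than $8k$ votes, and the third block elects $3$.
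- If $x\ge6k$, then $1$ has at least $8k$ votes and $2$ can finish with at most $7k$.

So the second block cannot obtain $2$. It can obtain $1$ by choosing $x=7k$, since $3$ then finishes with at most $8k<9k$ votes. The first block thus secures its favorite, and $\mathrm{EW}(r,P,\phi)=1$. Finally, $\mathrm{SW}(2)=k(7u_1+10u_2)$ and $\mathrm{SW}(1)=k(4u_1+7u_2+6u_3)$. $\square$

## 4 Random Orders

In Theorem 1, the first block wins by making a threat that only the last block can carry out. Our main theorem shows that such threats fail once the agents are mixed.

**Theorem 2 (Median voter theorem).** *Let $P$ be single-peaked, let $T$ be $\varepsilon$-dominant, and let $K\ge0$. Set $\eta=\varepsilon/3^{m-1}$. For all but a fraction*
$$3^m\exp\!\Big(-\frac{\eta^2n}{512\,(K+1)^2}\Big)$$
*of the $n!$ orders of the agents, $\mathrm{EW}(r,P,\phi)\in T$ for every $K$-majoritarian rule $r$ and every schedule $\phi$ with that closing order. If $|\mu(x,y)|\ge\varepsilon$ for all $x\ne y$, the same holds with $\eta=\varepsilon/3$.*

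Take $T=\{a\}$, where $a$ is the median. For fixed $m$ and $K$, head-to-head leads of $\omega(\sqrt n)$ votes then elect $a$ with probability tending to one. Larger sets $T$ cover profiles in which several central alternatives are nearly tied.

*Proof.* Let $O=\mathcal A\setminus T$. A *height vector* is a function $h:O\to\mathbb Z$, extended by $h=+\infty$ on $T$. A *capture policy* specifies a set of rankings $E_b(h)$ for each $b\in O$ and each height vector $h$. Given an order of the agents, the policy generates heights backward from $h_n=0$:
$$h_{t-1}(b)=\begin{cases}h_t(b)-1,&\text{if the ranking of the $t$-th agent lies in }E_b(h_t),\\ h_t(b)+1,&\text{otherwise.}\end{cases}$$
We want a policy, and weights $w_b\ge1$, such that every $h$ generated by any order satisfies two conditions.

- **(C1)** Every ranking of $P$ that lies in $E_b(h)$ places $b$ below all $c$ with $h(c)>h(b)$.
- **(C2)** Every level set $U=\{b\in O:h(b)\ge\theta\}$ satisfies $\sum_{b\in U}w_b\,\mu(E_b(h))\ge\eta\sum_{b\in U}w_b$.

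Lemma 2 provides such a policy. Its total weight is $W\le3^{m-1}$, and it uses $M\le m(m-1)$ different sets of rankings. Lemma 1 shows that the winner lies in $T$ whenever
$$\max_{b\in O}h_0(b)<-K\Big(1+\max_{0\le t\le n}\ \max_{b\in O}h_t(b)\Big). \tag{2}$$
This condition involves neither the rule nor the earlier turns of the schedule. Lemma 3 bounds the fraction of orders that violate (2). The theorem follows because $W+M+1\le3^m$. $\square$

Intuitively, $h_t(b)$ bounds how far the captured agents can fall behind the free ones after step $t$, starting from a subgame won by $b$. Condition (C1) allows a capture only if it cannot move us to a subgame of greater height.

**Lemma 1 (Capture).** *Suppose the policy satisfies (C1) and the order satisfies (2). Then $\mathrm{EW}(r,P,\phi)\in T$ for every $K$-majoritarian rule $r$ and every schedule $\phi$ with that closing order.*

*Proof.* Suppose the root has value $b_0\in O$. Fix $a\in T$ and a strategy for $a$ in the filling game with this order. We walk from the root to a leaf, keeping the value in $O$. At any turn that is not the mover's last, we take a value-preserving move.

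Consider the last turn of the $t$-th agent in the closing order. Let $b=b_{t-1}$ be the value before it and $b_t$ the value after it.

- If $h_{t-1}(b)=h_t(b)+1$, declare her ballot free and take a value-preserving move. Then $b_t=b$.
- If $h_{t-1}(b)=h_t(b)-1$, declare her ballot captured and cast the one that our strategy prescribes. By (V), she does not prefer $b_t$ to $b$. By (C1), $h_t(b_t)\le h_t(b)$. In particular $b_t\in O$.

In both cases $\sigma_t\le h_{t-1}(b_{t-1})-h_t(b_t)$. Summing and using $h_n=0$ gives
$$\sum_{i>t}\sigma_i\le h_t(b_t)\qquad\text{for all }t .$$
Hence $\Lambda\ge-h_0(b_0)$ and $\Delta\le\max_{t}\max_{b\in O}h_t(b)$. By (2), $\Lambda>K(1+\Delta)$, so $a$ wins at the leaf we reach. But that leaf has value $b_n\in O$, a contradiction. $\square$

**Lemma 2 (Drift).** *Under the hypotheses of Theorem 2, some capture policy satisfies (C1) and (C2), has total weight at most $3^{m-1}$, and uses at most $m(m-1)$ sets of rankings.*

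*Proof.* The set $T$ is an interval. Indeed, if $y$ lies between $x$ and $z$, no agent prefers both to $y$, so they cannot both beat $y$.

**Step 1: Define the policy.** Call $h$ *unimodal* if it is non-increasing as we move away from $T$ on either side. For unimodal $h$ and $b\in O$, the set
$$I_b=\{c:h(c)>h(b)\}$$
is an interval that contains $T$ and excludes $b$. Let the *rival* $\rho(b)$ be the point of $I_b$ farthest from $b$. Let $E_b(h)$ be the set of rankings with $\rho(b)\succ b$. There are at most $m(m-1)$ such sets. Every other point of $I_b$ lies strictly between $b$ and $\rho(b)$, so (SP) gives (C1).

We check that only unimodal vectors are generated. The vector $h_n$ is unimodal. Suppose $h_t$ is, and let $b,b'\in O$ lie on the same side of $T$, with $b$ nearer to $T$.

If $h_t(b)>h_t(b')$, the gap is at least $2$, since all finite heights have the parity of $n-t$. One update cannot reverse it. If $h_t(b)=h_t(b')$, the two alternatives have the same rival $\rho$, and $b$ lies between $b'$ and $\rho$. An agent with $\rho\succ b$ must then have $\rho\succ b'$, since otherwise she ranks $b$ last of the three. So the height of $b'$ falls whenever that of $b$ does. Hence $h_{t-1}$ is unimodal.

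**Step 2: Charge each rising alternative to its rival.** Give the members of $O$ the weights $1,3,9,\dots$ in the reverse of a Coombs order. Then $w_b<w_c$ whenever $b$ beats $c$. The weights smaller than $w_c$ sum to less than $w_c/2$, and the total weight is less than $3^{m-1}/2$.

Fix a unimodal $h$ and a nonempty level set $U$, and write $g_b=\mu(\rho(b),b)$. Suppose $b\in U$ has $g_b<0$, and let $c=\rho(b)$. Then $b$ beats $c$, so $c\in O$ and $w_b<w_c$. Also $h(c)>h(b)$, so $c\in U$.

Since $I_c\subseteq I_b\setminus\{c\}$, the rival $\rho(c)$ lies strictly between $b$ and $c$. By (SP), every agent who prefers $b$ to $c$ also prefers $\rho(c)$ to $c$. Therefore
$$g_c\ \ge\ \mu(b,c)\ =\ -g_b\ >\ 0 .$$
Charge the negative term $w_bg_b$ to $c$. Only lighter alternatives are charged to $c$, so their terms total at most $w_cg_c/2$ in absolute value. Thus
$$\sum_{b\in U}w_bg_b\ \ge\ \frac12\sum_{c\in U:\ g_c\ge0}w_cg_c . \tag{3}$$

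**Step 3: Find one positive term.** A highest member $c$ of $U$ has $I_c=T$, and so $g_c\ge\varepsilon$. By (3),
$$\sum_{b\in U}w_bg_b\ge\frac\varepsilon2\ge\frac{\varepsilon}{3^{m-1}}\sum_{b\in U}w_b .$$

Now suppose all pairwise margins have absolute value at least $\varepsilon$, and let $c$ be the heaviest member of $U$. By Step 2, a member with a negative term has a heavier rival in $U$. So $g_c\ge0$, and hence $g_c\ge\varepsilon$. Since $w_c\ge\frac23\sum_{b\in U}w_b$, inequality (3) gives (C2) with $\eta=\varepsilon/3$. $\square$

**Lemma 3 (Concentration).** *For any profile, suppose a capture policy satisfies (C2) with $0<\eta\le1$, has total weight $W$, and uses at most $M$ sets of rankings. Then a uniformly random order violates (2) with probability at most*
$$(W+M+1)\exp\!\Big(-\frac{\eta^2n}{512\,(K+1)^2}\Big).$$

Appendix A.1 proves Lemma 3. We turn to welfare.

**Corollary 1.** *Fix $m$, $K$, and a distribution $\pi$ over single-peaked rankings that has a Condorcet winner $a$. Draw the rankings i.i.d. from $\pi$. Under any $K$-majoritarian rule, and any schedule chosen independently of the rankings, the equilibrium winner is $a$ with probability $1-e^{-\Omega(n)}$. Moreover:*

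1. *If truthful voting elects $b$ with probability $1-e^{-\Omega(n)}$, then $\mathbb E[\mathrm D^+]=n(\bar u(b)-\bar u(a))\pm e^{-\Omega(n)}$, where $\bar u$ denotes one agent's expected utility.*
2. *Suppose the alternatives are fixed points $x_1<\dots<x_m$, and an agent's cost is the distance from her peak to the winner. With probability $1-e^{-\Omega(n)}$, the equilibrium winner minimizes total cost, and every other alternative costs $\Omega(n)$ more.*
3. *Suppose instead that agents are located anywhere on the line, rank the alternatives by distance, and pay their distance to the winner. With the same probability, the total cost is at most three times the optimum.*

*Proof.* By Hoeffding's inequality, $\{a\}$ is $\varepsilon$-dominant in $P$ with probability $1-e^{-\Omega(n)}$, for some $\varepsilon>0$ depending on $\pi$. Given the multiset of rankings, their arrangement in closing order is uniform. Condition (2) depends only on that arrangement, so Lemmas 1–3 give the first claim. Part 1 follows because welfare is $O(n)$.

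For part 2, take $c>a$; the other side is symmetric. The agents with peaks at most $a$ are exactly those with $a\succ a+1$. Each of them pays $x_c-x_a$ more under $c$, and every other agent saves at most that much. So $c$ costs at least $\varepsilon n(x_c-x_a)$ more than $a$.

Part 3 uses the known bound for Condorcet winners [Anshelevich et al., 2018]. More than half of the agents are at distance at least $|x_a-x_c|/2$ from $c$. Fewer than half prefer $c$, and each saves at most $|x_a-x_c|$. Thus $\mathrm{cost}(a)\le\mathrm{cost}(c)+\frac n2|x_a-x_c|\le3\,\mathrm{cost}(c)$. $\square$

For comparison, truthful plurality can approach $2m-1$ times the optimum, and no deterministic rule using truthful rankings guarantees less than $3$ [Anshelevich et al., 2018]. In part 1 the loss can have either sign, since the median need not maximize a given rank-based welfare. For the proportions and utilities of Example 1, it is $-0.45n+o(1)$.

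## 5 Scope of the Main Theorem

We first settle the case of positional scoring rules. Such a rule gives $s_i$ points to the $i$-th alternative on each ballot, where $s_1\ge\dots\ge s_m$ and $s_1>s_m$. Ties may be broken in any deterministic way.

**Theorem 3.** *If $\vec s$ satisfies (1), its scoring rule is $K$-majoritarian for some $K$ depending only on $\vec s$. Otherwise there is $p>1/2$ such that, for all large $n$, some single-peaked profile has an alternative that at least $pn$ agents rank first and that loses under every schedule.*

Condition (1) holds for every convex scoring vector, including plurality, Borda and the harmonic rule. It holds for $q$-approval exactly when $q\le m/2$, so it fails for veto.

The next theorem makes no assumption about an axis.

**Theorem 4.** *Let $P$ be any profile, let $\emptyset\ne T\subsetneq\mathcal A$, and write $\mathcal A\setminus T=\{z_1,\dots,z_p\}$. Suppose that, for each $i$, the rankings that place $z_i$ last in $T\cup\{z_i,\dots,z_p\}$ have margin at least $\varepsilon>0$. Then the conclusion of Theorem 2 holds for all but a fraction*
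$$(4/\varepsilon)^m\exp\!\Big(-\frac{\varepsilon^2n}{2048\,(K+1)^2}\Big)$$
*of the orders.*

In particular, take a single-peaked profile whose pairwise margins are all at least $2\varepsilon$ in absolute value, and replace up to $\varepsilon n/2$ of its rankings arbitrarily. The original Coombs order satisfies the hypothesis, so the original median still wins with high probability.

Some restriction on preferences is needed for a conclusion that covers all majoritarian rules at once.

**Theorem 5.** *For $m=3$, there are a constant $K$ and a distribution $\pi$, under which $1$ beats $2$ and both beat $3$, with the following property. Let $n$ agents drawn i.i.d. from $\pi$ vote once each. With probability at least $0.99$, some $K$-majoritarian rule, which may depend on the ordered profile, has equilibrium winner $3$.*

Appendices A.2–A.4 prove these three theorems.

## 6 Conclusions and Future Work

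For single-peaked electorates with a clear median, foresight and a random closing order make all majoritarian rules agree. They elect the median, even where truthful and myopic voting miss it by a wide margin.

Three questions remain. First, does sequential *plurality* in random order elect the Condorcet winner on unrestricted profiles, or improve welfare under impartial culture? We have not resolved this. Theorem 5 shows that a proof of Condorcet consistency must use more about plurality than Definition 1. Second, our agents know the profile and the schedule. Without that knowledge the values become lotteries, and our argument no longer applies. Third, when pairwise ties are allowed, our rate $\eta$ is exponentially small in $m$. We do not know whether a polynomial rate holds.

## A Deferred Proofs

### A.1 Proof of Lemma 3

If $K>\eta n/4$, the claimed bound exceeds $1$, because $W+M+1\ge3$. So assume $K\le\eta n/4$, and set
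$$\lambda=\frac\eta2,\qquad\beta=\frac{\eta n}{8(K+1)} .$$

Reveal the order from its end. Let $\mathcal F_t$ record the agents in positions $t+1,\dots,n$. This determines $h_t$ and the set of the first $t$ agents. Given $\mathcal F_t$, the $t$-th agent is uniform in that set. Let $\mu_t$ denote margins among these $t$ agents, and put
$$d_t=\max\Big\{0,\ \max_E\big(\mu(E)-\mu_t(E)\big)\Big\},$$
where $E$ ranges over the sets that the policy uses.

**Step 1: Bound the sampling error.** The expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement [Hoeffding, 1963, Theorem 4]. Combined with Hoeffding's lemma for variables in $[-1,1]$, this gives
$$\mathbb E\,e^{\theta\sqrt t\,(\mu(E)-\mu_t(E))}\le e^{\theta^2/2}\qquad(\theta\ge0).$$
Hence $\mathbb E\,e^{\theta\sqrt t\,d_t}\le(M+1)e^{\theta^2/2}$.

Since $\sum_{t\le n}t^{-1/2}\le2\sqrt n$, the variable $X=\frac1{2\sqrt n}\sum_td_t$ is a convex combination of $0$ and the variables $\sqrt t\,d_t$. By Jensen's inequality, $\mathbb E\,e^{\theta X}\le(M+1)e^{\theta^2/2}$. Markov's inequality with $\theta=\beta/(2\sqrt n)$ now yields
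$$\Pr\Big(\sum_{t=1}^nd_t\ge\beta\Big)\le(M+1)\exp\!\Big(-\frac{\eta^2n}{512(K+1)^2}\Big). \tag{4}$$

**Step 2: Build a supermartingale.** Let $\Phi_t=\sum_{b\in O}w_be^{\lambda h_t(b)}$. Integrating (C2) against $\lambda e^{\lambda\theta}\,d\theta$ over $\theta\in\mathbb R$ gives
$$\sum_{b\in O}w_be^{\lambda h_t(b)}\mu(E_b(h_t))\ge\eta\,\Phi_t .$$
Given $\mathcal F_t$, the increment $h_{t-1}(b)-h_t(b)$ is $\pm1$, with mean at most $d_t-\mu(E_b(h_t))$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$\mathbb E[\Phi_{t-1}\mid\mathcal F_t]\le(1+\lambda d_t-\lambda\eta+\lambda^2)\,\Phi_t\le e^{-\lambda(\eta/2-d_t)}\,\Phi_t .$$
So $Z_t=\Phi_t\exp\big(\lambda\sum_{i>t}(\eta/2-d_i)\big)$ is a nonnegative supermartingale as $t$ decreases, with $Z_n=W$. The maximal inequality gives
$$\Pr\big(\max_tZ_t\ge e^{\lambda\beta}\big)\le W\exp\!\Big(-\frac{\eta^2n}{16(K+1)}\Big). \tag{5}$$

**Step 3: Conclude.** Suppose neither of the events in (4) and (5) occurs. Since $w_b\ge1$,
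$$h_t(b)<2\beta-\eta(n-t)/2\qquad\text{for all $t$ and all $b\in O$.}$$
Therefore
$$\max_bh_0(b)+K\big(1+\max_{t,b}h_t(b)\big)<2\beta(K+1)+K-\frac{\eta n}2=K-\frac{\eta n}4\le0,$$
which is (2). Adding (4) and (5) gives the stated bound. $\square$

### A.2 Proof of Theorem 3

**Suppose (1) holds.** Fix $a$. For a ballot $v$, let $\ell(v)$ be the vector indexed by $b\ne a$ whose $b$-th entry is the score that $v$ gives $a$ minus the score it gives $b$.

We claim that each ballot $v$ has a random reply, with some distribution $q_v$, such that
$$\ell(v)+\mathbb E_{v'\sim q_v}\ell(v')\ge0$$
in every coordinate. By the minimax theorem, it suffices to find, for each probability vector $\theta$ on $\mathcal A\setminus\{a\}$, a ballot $v'$ with $\theta\cdot(\ell(v)+\ell(v'))\ge0$.

Sort the entries so that $\theta_1\ge\dots\ge\theta_{m-1}$. Then $\theta\cdot\ell(v)\ge s_m-\sum_i\theta_is_i$. Let $v'$ rank $a$ first and put the alternative of weight $\theta_i$ in position $m+1-i$. We obtain
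$$\theta\cdot(\ell(v)+\ell(v'))\ge s_1+s_m-\sum_{i=1}^{m-1}\theta_i(s_i+s_{m+1-i})\ge0 .$$
The last inequality follows from (1), because a sorted $\theta$ is a mixture of uniform distributions on the initial segments $\{1,\dots,k\}$. This proves the claim.

Let $q_*$ be uniform on the ballots that rank $a$ first. Every coordinate of $\mathbb E_{q_*}\ell$ equals $\gamma=s_1-\frac1{m-1}\sum_{i\ge2}s_i>0$.

Each of these $m!+1$ distributions $q$ can be replaced by a deterministic sequence. As its $j$-th term, choose a ballot $v'$ used fewer than $j\,q(v')$ times so far. One exists because the counts sum to $j-1$. After $j$ terms every count is at most $j\,q(v')+1$, and hence within $m!$ of $j\,q(v')$.

Our strategy is as follows. At a captured step, if some free ballot $v$ is unanswered, we answer it with the next term of the sequence for $q_v$. Otherwise we cast the next term of the sequence for $q_*$.

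As in the argument for Borda, $\Delta$ free ballots end up unanswered and $\Lambda+\Delta$ ballots come from $q_*$. The total rounding error in each coordinate is at most $C=(m!+1)(m!)^2(s_1-s_m)$. So $a$ leads every rival by at least
$$\gamma(\Lambda+\Delta)-(s_1-s_m)\Delta-C\ \ge\ \gamma\Lambda-C(1+\Delta).$$
The rule is therefore $(C/\gamma)$-majoritarian.

**Suppose (1) fails at $k$.** Put
$$\alpha=\frac1k\sum_{i\le k}s_i-s_m,\qquad\alpha'=s_1-\frac1k\sum_{i\le k}s_{m+1-i}.$$
Then $\alpha>\alpha'>0$, so we can choose $p$ with $\frac12<p<\frac{\alpha}{\alpha+\alpha'}$. Let $\lceil pn\rceil$ agents have ranking $[1\succ\dots\succ m]$, and let the rest have its reverse.

Suppose the root has value $1$. Walk down the tree, taking value-preserving moves for the majority and truthful ballots for the minority. The minority ranks $1$ last, so by (V) the value stays $1$.

Now consider the average score of the alternatives $m-k+1,\dots,m$ minus the score of $1$. Each minority ballot contributes $\alpha$, and any ballot contributes at least $-\alpha'$. The total is positive for large $n$. So $1$ loses at the leaf, a contradiction. $\square$

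### A.3 Proof of Theorem 4

Give $z_i$ the weight $(4/\varepsilon)^{p-i}$. If $h(z_j)\le h(z_i)$ for all $j<i$, let $E_{z_i}(h)$ be the set of rankings that place $z_i$ last in $T\cup\{z_i,\dots,z_p\}$. Otherwise let it be empty. Condition (C1) is immediate.

Let $U$ be a nonempty level set, and let $z$ be its member of least index. All alternatives of smaller index have smaller height, so $\mu(E_z(h))\ge\varepsilon$. The other members of $U$ have margins at least $-1$ and total weight at most $\varepsilon w_z/3$. Thus
$$\sum_{b\in U}w_b\,\mu(E_b(h))\ge\tfrac23\varepsilon w_z\ge\tfrac\varepsilon2\sum_{b\in U}w_b ,$$
which is (C2) with $\eta=\varepsilon/2$. Here $W\le\frac43(4/\varepsilon)^{m-2}$ and $M\le m$, so $W+M+1\le(4/\varepsilon)^m$. Lemmas 1 and 3 do not use single-peakedness, and they complete the proof. $\square$

### A.4 Proof of Theorem 5

**Step 1: Count the possible captures.** For distinct alternatives $x$ and $c$, let $d$ be the third. Define counters backward from $N^x_n(c)=0$. Set $N^x_{t-1}(c)=N^x_t(c)+1$ if both of the following hold:

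- agent $t$ prefers $x$ to $c$;
- she prefers $d$ to $c$, or $N^x_t(d)\ge N^x_t(c)$.

Otherwise set $N^x_{t-1}(c)=N^x_t(c)$.

As $t$ decreases, the gap $G=N^x_t(c)-N^x_t(d)$ is a birth–death chain. Under uniform rankings it moves from $0$ to each neighbor with probability $1/6$. Elsewhere it moves away from $0$ with probability $1/6$ and toward $0$ with probability $1/3$. Its stationary distribution therefore gives mass $1/3$ to each of $G<0$, $G=0$ and $G>0$.

The counter $N^x(c)$ increases with probability $1/3$ when $G>0$, and with probability $1/2$ otherwise. So it almost surely grows at rate $\frac13\cdot\frac13+\frac23\cdot\frac12=\frac49$.

For nearby distributions, the stationary law is geometric on each side of $0$ and varies continuously. We may therefore mix a small mass of $[1\succ2\succ3]$ into the uniform distribution while keeping all six rates below $0.46$. This is our $\pi$. By the strong law for Markov chains, there is an integer $L\ge1$, independent of $n$, such that with probability at least $0.99$,
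$$N^x_t(c)\le0.46\,(n-t)+L-1\qquad\text{for all }t\text{ and all }x\ne c. \tag{6}$$
Fix an ordered profile satisfying (6).

**Step 2: Label the game tree.** A ballot names one alternative or is blank. Let $Q=\lfloor n/2\rfloor+L$. At a node where $t$ ballots have been cast, let $S_x$ count those naming $x$. Call $c$ *safe* at that node if
$$S_x+N^x_t(c)\le Q\qquad\text{for both }x\ne c .$$

We label each node with a safe alternative, working down from the root. The root gets label $3$, which is safe by (6). Suppose agent $t$ moves at a node labeled $c$. Every child at which $c$ is safe gets label $c$. This includes the blank child.

Any other child arises from naming some $x\ne c$. Let $d$ be the third alternative, and let $S$ be the tally at this child. Since $c$ was safe at the parent, we must have
$$S_x+N_t^x(c)=Q+1\qquad\text{and}\qquad N^x_{t-1}(c)=N^x_t(c).$$
For any $y\ne x$ and $c'\ne y$, inequality (6) and $S_y\le t-S_x$ give
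$$S_y+N^y_t(c')\le t-(Q+1)+N^x_t(c)+N^y_t(c')\le n+2L-3-Q\le Q. \tag{7}$$

The counter did not increase, so one of two cases holds.

- Agent $t$ prefers $c$ to $x$. Label the child $x$, which is safe by (7).
- She prefers $c$ to $d$, and $N^x_t(d)<N^x_t(c)$. Label the child $d$. Then $S_x+N^x_t(d)\le Q$, so $d$ is safe by (7).

**Step 3: Read off the rule.** Let $r$ elect the label of the leaf. Each node's label is the mover's favorite among its children's labels. So the labels are the values, and the equilibrium winner is $3$.

If more than $Q$ ballots name $x$, then $x$ is the only safe label at the leaf. In the filling game, a lead $\Lambda>2L$ means that more than $Q$ ballots are captured. Hence $r$ is $2L$-majoritarian. $\square$
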